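\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\AA{{\mathcal A}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\bbR{\mathbb{R}}
\def\bbS{\mathbb{S}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sime}{\stackrel{e}{\sim}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Schur coupling of operators on a Banach space]{Schur coupling and equivalence after extension for operators on a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
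\keywords{Equivalence after extension, Schur coupling, classical Banach spaces}
\subjclass{47A05, 46B03, 46B25, 46L80}

\begin{document}

\begin{abstract}
We prove that equivalence after extension and Schur coupling coincide for all operators on a large class of Banach spaces, which includes $\ell_p(\Gamma)$, $L_p$ and the separable $C(K)$ spaces. For operators acting on two different classical spaces, the Fredholm index is the only obstruction. We also construct a separable Banach space, isomorphic to its square, on which the two relations differ.
\end{abstract}

\maketitle

\section{Introduction}

Equivalence after extension, Schur coupling and equivalence after one-sided extension have their origin in the study of integral equations~\cite{BGK, BGKR}; they are defined in Section~\ref{se:prelim}. Each is implied by the next, and Bart and Tsekanovskii~\cite{BT2} asked when the first two coincide. For separable Hilbert spaces they do~\cite{HR}, and Timotin~\cite{T} proved that on arbitrary Hilbert spaces all three coincide. Later work has shown that the answer depends on the spaces: the shifts on $\ell_p$ and $\ell_q$, $p\ne q$, are equivalent after extension but not Schur coupled~\cite{H19}. The positive results beyond Hilbert spaces concern special operators: limits of invertible operators~\cite{HR}, inessential operators~\cite{H18}, relatively regular operators~\cite{H19,H20}, and Fredholm operators, for which there is a detailed theory~\cite{HL}. To our knowledge, it was not known whether the relations coincide for all operators on $L_p$ or on $C[0,1]$, nor whether they can differ for two operators acting on the same space.

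In this paper no restriction is put on the operators $T\in\LL(X)$ and $S\in\LL(Y)$. We show that equivalence after extension implies Schur coupling when $Y$ is complemented in $X$ and is one of $\ell_p(\Gamma)$, $c_0(\Gamma)$, a separable rearrangement invariant space on $[0,1]$, a separable $C(K)$, a space with a subsymmetric basis, or a finite direct sum of these. The coincidence of all three relations extends from Hilbert spaces to $\ell_p(\Gamma)$ and $c_0(\Gamma)$. We answer the question of Bart and Tsekanovskii completely when just one of the spaces is $\ell_p(\Gamma)$, $p<\infty$, or $c_0(\Gamma)$, the other being arbitrary, and also when both spaces are classical.

It is then natural to expect that the first two relations coincide whenever $X=Y$, or at least when $X=Y\cong X\oplus X$. We show that this is false. The obstruction is not an index. It is related to the question of Blanchard, Rohde and R{\o}rdam~\cite{BRR} on the $K_1$-injectivity of properly infinite $C^*$-algebras, which has just been answered negatively in~\cite{K1}. We need an example of this kind containing the Cuntz algebra $\mathcal O_2$ unitally, and we give a direct construction which does not rely on~\cite{K1}.

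Here is how the paper is arranged. Section~\ref{se:prelim} collects definitions and simple facts. The basic tool, a lemma on $2\times2$ operator matrices, is isolated in Section~\ref{se:lemma}, and leads in Section~\ref{se:main} to the main positive result, Theorem~\ref{th:main}. The spaces $\ell_p(\Gamma)$ and $c_0(\Gamma)$ are treated in Theorems~\ref{th:eoe} and~\ref{th:one}, and pairs of classical spaces in Theorem~\ref{th:classical}. The counterexample is Theorem~\ref{th:counter}; its proof depends only on Section~\ref{se:prelim}.

\section{Preliminaries}\label{se:prelim}

Scalars are complex, and $L_p=L_p[0,1]$. For standard facts on the classical spaces we refer to~\cite{AK}. If $E$ is a Banach space and $A$ an operator, $E\prec A$ means that $I_E=LAR$ for some operators $L,R$. We write $E\prec X$ for $E\prec I_X$; this says that $E$ is isomorphic to a complemented subspace of $X$. Two operators are \emph{strongly equivalent}, $A\sim B$, if $B=UAV$ with $U,V$ invertible. For $T\in\LL(X)$, $S\in\LL(Y)$ we consider the following relations.

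\begin{itemize}
\item[(EE)] \emph{Equivalence after extension}, $T\sime S$: there are Banach spaces $X_0,Y_0$ with $T\oplus I_{X_0}\sim S\oplus I_{Y_0}$.
\item[(EOE)] \emph{Equivalence after one-sided extension}: the same, with one of $X_0,Y_0$ equal to $\{0\}$.
\item[(SC)] \emph{Schur coupling}: $T=A-BD^{-1}C$ and $S=D-CA^{-1}B$ for some operators $A,B,C,D$, with $A,D$ invertible.
\end{itemize}

One has (EOE)$\Rightarrow$(SC)$\Rightarrow$(EE)~\cite{BGKR}. By~\cite{BGK,BT1}, (EE) is an equivalence relation in which one may always take $X_0=Y$, $Y_0=X$, and it holds if and only if there is a \emph{coupling matrix}: an invertible $G\in\LL(X\oplus Y)$ with
\begin{equation}\label{eq:G}
G=\mat Tbcd,\qquad G^{-1}=\mat{a'}{b'}{c'}S .
\end{equation}
We keep these names for the entries. They satisfy
\begin{equation}\label{eq:id}
a'T+b'c=Ta'+bc'=I_X,\quad cb'+dS=c'b+Sd=I_Y,\quad ca'+dc'=0.
\end{equation}
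Exchanging the two summands in $G^{-1}$ gives a coupling matrix for $S,T$, with lower left entry $b'$. For $u\in\LL(X,Y)$ and $v\in\LL(Y,X)$,
\begin{equation}\label{eq:move}
\mat I0uI G\mat Iv0I=\mat T{b+Tv}{c+uT}{d+cv+ub+uTv}
\end{equation}
is again a coupling matrix for $T,S$. We call this change of $G$ a \emph{move}.

\begin{lemma}\label{le:simple}
\begin{itemize}
\item[(i)] If $E\prec A$ and $E\cong E\oplus E$, then $A\sim A\oplus I_E$.
\item[(ii)] {\rm(SC)} is preserved if $T$ or $S$ is replaced by a strongly equivalent operator, or by its direct sum with an identity.
\item[(iii)] $T,S$ are Schur coupled if and only if they have a coupling matrix with $d$ invertible.
\item[(iv)] If $c$ is left invertible, then $S\sim T\oplus I_Z$ for some $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $LAR=I_E$, then $A$ is diagonal from $\ran R\oplus\ker LA$ to $\ran AR\oplus\ker L$, so $A\sim I_E\oplus A'$. Part (ii) is immediate from the definition.

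(iii) Both directions follow by inverting the factorization
\begin{equation}\label{eq:UDL}
G=\mat IB0I\mat A00{D^{-1}}\mat I0{-C}I,
\end{equation}
which exists exactly when $d$ is invertible.

(iv) We may write the target space $Y$ as $X\oplus Z$, with $cx=(x,0)$. After a move, $dy=(0,d_2y)$. Then $G(x,y)=(Tx+by,x,d_2y)$, so $W=\binom b{d_2}$ is invertible and $S=W^{-1}((-T)\oplus I_Z)$.
\end{proof}

The spaces $X,Y$ are \emph{essentially incomparable} if $I_Y-BC$ is Fredholm for all $B\in\LL(X,Y)$, $C\in\LL(Y,X)$; this is symmetric in $X,Y$. That case is settled by~\cite[Theorem 2.1]{H19}.

\begin{lemma}\label{le:incomp}
If $X,Y$ are essentially incomparable, then $T\sime S$ if and only if $T,S$ are Fredholm, with kernels of equal dimension and cokernels of equal dimension. They are Schur coupled if and only if, in addition, their index is $0$.
\end{lemma}

We also use Rosenthal's lemma~\cite[Lemma 1.1]{R1}.

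\begin{lemma}\label{le:ros}
Let $(\mu_i)_{i\in\Gamma}$ be uniformly bounded finitely additive measures on the subsets of an infinite set $\Gamma$, and $\epsilon>0$. There is $\Delta\subset\Gamma$ with $\#\Delta=\#\Gamma$ and $|\mu_i|(\Delta\setminus\{i\})<\epsilon$ for all $i\in\Delta$.
\end{lemma}

\section{A reduction lemma}\label{se:lemma}

The following is modelled on Bass's condition of stable rank one, with invertibility replaced by a much weaker requirement.

\begin{definition}
A Banach space $E\cong E\oplus E$ has \emph{property $(\mathfrak P)$} if, for $x,y,\alpha,\beta\in\LL(E)$:
\begin{itemize}
\item $\alpha x+\beta y=I$ implies $E\prec y+wx$ for some $w\in\LL(E)$;
\item $x\alpha+y\beta=I$ implies $E\prec y+xw$ for some $w\in\LL(E)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:P}
If $E\cong E\oplus E$, each of the following implies $(\mathfrak P)$:
\begin{itemize}
\item[(D)] the operators $A$ with $E\prec A$ are dense in $\LL(E)$;
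\item[(F)] for each $A\in\LL(E)$, either $E\prec A$ or $E\prec I-A$.
\end{itemize}
\end{lemma}

\begin{proof}
We check the first condition; the second follows by reversing all products. Let $\alpha x+\beta y=I$.

Under (D), perturb $\beta$ so that $E\prec\beta$ while $\alpha x+\beta y$ stays invertible, and multiply on the left by the inverse. We may thus assume $L\beta R=I$. For $w=RL\alpha$ we get $L\beta(y+wx)=L$, whence $L\beta(y+wx)\beta R=I$.

Under (F), either $E\prec\beta y$ and $w=0$ works, or $L\alpha xR=I$ for some $L,R$. In the latter case $w=(R-yR)L\alpha$ gives $(y+wx)R=R$, which is left invertible.
\end{proof}

\begin{lemma}\label{le:reduction}
Suppose $Y$ has property $(\mathfrak P)$ and $Y\prec X$. Then $d$ can be made invertible by moves in any coupling matrix~\eqref{eq:G}.
\end{lemma}

\begin{proof}
Fix $\iota:Y\to X$ and $\pi:X\to Y$ with $\pi\iota=I_Y$. After each move, the letters in~\eqref{eq:G} refer to the new matrix.

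By~\eqref{eq:id}, $\pi a'T\iota+(\pi b')(c\iota)=I_Y$. Hence $Y\prec(c+w\pi a'T)\iota$ for some $w$, and after a move there are $L\in\LL(Y)$ and $J:Y\to X$ with $LcJ=I_Y$. The move $u=0$, $v=-JLd$ preserves $c$ and achieves $Ld=0$. By~\eqref{eq:id} we now have $Lca'=0$.

Next, $\pi Ta'\iota+(\pi b)(c'\iota)=I_Y$, so $Y\prec\pi(b+Ta'\iota w)$ for some $w$. The move $u=0$, $v=a'\iota w$ changes neither $c$ nor $Ld$. We arrive at
\[
LcJ=I_Y,\qquad Ld=0,\qquad MbR=I_Y
\]
for some $M:X\to Y$ and $R\in\LL(Y)$.

Choose $p,i\in\LL(Y)$ with $pi=I$ and $\ker p\cong Y$. Replacing $L,J,M,R$ by $pL,Ji,pM,Ri$ preserves the three identities. We have $\ker pL\cong\ker L\oplus Y\cong Y$, the last isomorphism because $L$ is right invertible; similarly $Y/\ran Ri\cong Y$. So we may assume that there are an isomorphism $\theta:Y\to\ker L$ and a surjection $v_0\in\LL(Y)$ with kernel $\ran R$.

Finally take $u=(\theta-dR)M$ and $v=Jv_0$. Since $Lu=0$ and $vR=0$, the operator $W=d+cv+ub+uTv$ satisfies
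\[
LW=v_0,\qquad WR=\theta .
\]
Thus $W$ maps $\ran R$ isomorphically onto $\ker L$, and it induces an isomorphism from $Y/\ran R$ onto $Y/\ker L$. Therefore $W$ is invertible.
\end{proof}

\section{Schur coupling and equivalence after extension}\label{se:main}

We verify (D) by finding a negligible corner in every operator. This gliding hump idea is familiar from the work of Kuiper and Mityagin on contractibility of linear groups; see~\cite{Mi}.

\begin{lemma}\label{le:examples}
The following spaces are isomorphic to their squares and satisfy {\rm(D)}:
\begin{itemize}
\item[(a)] $\ell_p(\Gamma)$, $1\le p\le\infty$, and $c_0(\Gamma)$, for $\Gamma$ infinite;
\item[(b)] spaces with a subsymmetric basis, that is, an unconditional basis equivalent to all its subsequences;
\item[(c)] separable rearrangement invariant spaces on $[0,1]$, in the sense of~\cite{LT};
\item[(d)] $C(K)$, for $K$ an infinite compact metric space;
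\item[(e)] finite direct sums of the above.
\end{itemize}
\end{lemma}

\begin{proof}
The statement about squares is standard. Let $A\in\LL(E)$. If $L\rho=I$ and $\pi R=I$, then $L(A+t\rho\pi)R=LAR+tI$. So it suffices either to find such operators with $LAR$ compact, or to make $\|LAR\|$ arbitrarily small with $\|\rho\|,\|\pi\|\le1$.

(a) For $c_0(\Gamma)$ and $\ell_\infty(\Gamma)$ apply Lemma~\ref{le:ros} to the rows of $A$, and for $\ell_1(\Gamma)$ to its columns. Splitting $\Delta$ into two sets of the same cardinality gives a corner of norm at most $\epsilon$. For $1<p<\infty$ all rows and columns have countable support, so $A$ is block diagonal with countable blocks. This gives a zero corner if $\Gamma$ is uncountable; the countable case falls under (b).

In (b)--(d) we use a biorthogonal system $(e_n,e_n^*)_{n\ge0}$ in which the vectors have dense span and the functionals separate points. We define $R,L$ by choosing alternately $x_n=Re_n$ and $f_n=L^*e_n^*$. For $n\ge1$ these will be chosen from a weakly null and a weak$^*$ null sequence, respectively, depending only on earlier choices. We can therefore arrange that
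\[
|f_m(Ax_n)|\,\|e_m\|\,\|e_n^*\|\le2^{-m-n}\qquad(m,n\ge1).
\]
Then $LAR$ is a nuclear operator plus one of rank at most two.

(b) The basis is either equivalent to that of $\ell_1$ or weakly null. In the second case take for $(x_n)$ and $(f_n)$ subsequences of $(e_n)$ and $(e_n^*)$.

(c) Use the Haar system. Build two systems with the same joint distribution as the Haar system by halving sets successively: on a finite union $B$ of dyadic intervals, the next function is $r_k1_B$, where $r_k$ is a Rademacher function with $k$ large. As $E,E^*\subset L_1$, the sequence $(r_k1_B)_k$ is weakly null in $E$ and weak$^*$ null in $E^*$. Each system spans an isometric copy of $E$, complemented by a conditional expectation. Let $R$ be the embedding onto the first copy, and $L$ the projection onto the second followed by the inverse isometry.

(d) By the theorems of Milutin and Bessaga--Pe{\l}czy\'nski (see~\cite{R3}), we may assume that $K$ is $[0,\omega^\alpha]$, $1\le\alpha<\omega_1$, or the Cantor set. Consider the tree whose root has type $\alpha$, respectively $\infty$. A node of type $\gamma<\omega_1$ has $\aleph_0$ children of each smaller type, and a node of type $\infty$ has $\aleph_0$ children of type $\infty$. Then $K$ is homeomorphic to the set of finite or infinite paths from the root, with the topology generated by the sets $U_t$ of paths through $t$ and their complements.

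Identify a node with the path ending there. Put $e_t=1_{U_t}$ and $e_t^*=\delta_t-\delta_{t^-}$, where $t^-$ is the parent of $t$; at the root omit the second term. Let $\phi$ be an injection of the tree preserving the root, the types and the parent relation. Then $R_\phi e_t=e_{\phi(t)}$ defines an isometry, and $L_\phi f=f\circ\phi$ is a left inverse with $L_\phi^*e_t^*=e^*_{\phi(t)}$. Enumerate the nodes with parents before children, and construct $R=R_\phi$, $L=L_\psi$ inductively. At each step there are infinitely many admissible siblings $s$, and along them $e_s\to0$ weakly and $e_s^*\to0$ weak$^*$.

(e) Given $A=(A_{ij})$ on $E_1\oplus E_2$, perturb $A_{11}$ so that $LA_{11}R=I_{E_1}$. Then $(L\oplus I)A(R\oplus I)\sim I_{E_1}\oplus(A_{22}-A_{21}RLA_{12})$, and it remains to perturb $A_{22}$.
\end{proof}

Lemmas~\ref{le:simple}(iii), \ref{le:P}, \ref{le:reduction} and~\ref{le:examples} together give our main positive result.

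\begin{theorem}\label{th:main}
Let $Y$ have property $(\mathfrak P)$; for instance, let $Y$ be any of the spaces in Lemma~\ref{le:examples}, or any $Y\cong Y\oplus Y$ satisfying {\rm(F)}. Let $X$ be any Banach space with $Y\prec X$. Then, for $T\in\LL(X)$ and $S\in\LL(Y)$, the following are equivalent:
\begin{itemize}
\item[(i)] $T$ and $S$ are Schur coupled.
\item[(ii)] $T\sime S$.
\end{itemize}
\end{theorem}

\section{Equivalence after one-sided extension}\label{se:eoe}

Throughout this section $\EE$ stands for $c_0$ or for a fixed $\ell_p$, $1\le p<\infty$, and $P_\Delta$ is the coordinate projection of $\EE(\Gamma)$ onto $\EE(\Delta)$. The next lemma takes the place of the spectral theorem. It is close to results in~\cite{Da}.

\begin{lemma}\label{le:support}
If $A\in\LL(\EE(\Gamma))$ and $\epsilon>0$, there is $\Delta\subset\Gamma$ such that $\|(I-P_\Delta)A\|\le\epsilon$ and either $\Delta$ is finite or $\EE(\Delta)\prec A$.
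\end{lemma}

\begin{proof}
If $\EE\ne\ell_1$, then $A$ is block diagonal with countable blocks. Let $\Delta$ be the union of the blocks on which $A$ has norm $>\epsilon$. If there are uncountably many, choosing an almost norming vector and functional in each gives $\EE(\Delta)\prec A$. Otherwise $\Delta$ is countable. If $P_\Delta A$ is compact, we may shrink $\Delta$ to a finite set; if not, it is classical that $\EE(\bbN)\prec A$.

If $\EE=\ell_1$, take a maximal family of disjoint finite sets $\Delta_i$ for which there are $\gamma_i$ with $\|P_{\Delta_i}Ae_{\gamma_i}\|>\epsilon$, and let $\Delta$ be their union. By maximality $\|(I-P_\Delta)A\|\le\epsilon$. Choose norm one functionals $f_i$ supported on $\Delta_i$ with $f_i(Ae_{\gamma_i})>\epsilon$. If the family is infinite, Lemma~\ref{le:ros} gives a subfamily of the same cardinality in which $\sum_{j\ne i}|f_j(Ae_{\gamma_i})|<\epsilon/2$. The corresponding matrix is invertible on $\ell_1$ of the index set, so $\EE(\Delta)\prec A$.
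\end{proof}

For $\EE=\ell_2$ the following is the coincidence theorem of~\cite{T}. For compact $T,S$ it is contained in~\cite{H18}.

\begin{theorem}\label{th:eoe}
For $T\in\LL(\EE(\Gamma))$ and $S\in\LL(\EE(\Lambda))$, the relations {\rm(EOE)}, {\rm(SC)} and {\rm(EE)} are equivalent.
\end{theorem}

\begin{proof}
Let $G$ be a coupling matrix, and take $\epsilon$ with $\epsilon\|a'\|,\epsilon\|d\|<1$. Let $\Delta,\Delta'$ be given by Lemma~\ref{le:support} for $T,S$.

If one of these sets is infinite, assume by symmetry $\#\Delta\le\#\Delta'$. By Lemma~\ref{le:simple}(i), $S\sim S\oplus I_{\EE(\Delta)}$. Now $G\oplus I_{\EE(\Delta)}$ couples $T$ with $S\oplus I_{\EE(\Delta)}$, and a move makes its lower left entry $\binom c{P_\Delta T}$. This is left invertible, because $b'c+a'P_\Delta T=I-a'(I-P_\Delta)T$ is invertible. Lemma~\ref{le:simple}(iv) gives (EOE).

If both sets are finite, $b'c=I-a'T$ and $cb'=I-dS$ are finite rank perturbations of invertible operators. So $c,b'$ are Fredholm with opposite indices, and by symmetry we may assume $\ind c\le0$. As $T$ is injective on $\ker c$, there is $u$ with range in a complement of $\ran c$ such that $uT$ is injective on $\ker c$. Then $c+uT$ is injective and Fredholm, and Lemma~\ref{le:simple}(iv) applies after a move.
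\end{proof}

For Schur coupling, a hypothesis on one of the two spaces is enough.

\begin{theorem}\label{th:one}
Let $Y=\EE(\Lambda)$ with $\Lambda$ infinite (for instance, any infinite dimensional Hilbert space), and let $X$ be an arbitrary Banach space. If $\EE(\bbN)\prec X$, then {\rm(EE)} and {\rm(SC)} coincide for operators on $X$ and $Y$. Otherwise $X,Y$ are essentially incomparable, and both relations are described by Lemma~\ref{le:incomp}.
\end{theorem}

\begin{proof}
If $\EE(\bbN)\not\prec X$, Lemma~\ref{le:support} shows that every operator on $Y$ factoring through $X$ is compact.

Suppose $\EE(\bbN)\prec X$ and $T\sime S$. Lemma~\ref{le:support}, applied to $cb'$ and $c'b$, gives an infinite $\Delta\subset\Lambda$ with $\EE(\Delta)\prec X$ and
\[
\|(I-P_\Delta)cb'\|<1,\qquad\|(I-P_\Delta)c'b\|<1.
\]
Enlarging $\Delta$ without changing its cardinality, we may assume $\EE(\Delta)$ invariant under $S$ and $d$. By~\eqref{eq:id}, $dS$ and $Sd$ induce invertible operators on $Y/\EE(\Delta)$, hence so does $S$. Thus $S\sim S_0\oplus I$, where $S_0=S|\EE(\Delta)$. By Theorem~\ref{th:main}, $T$ is Schur coupled to $S_0$, and so to $S$ by Lemma~\ref{le:simple}(ii).
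\end{proof}

\section{Characterization of Schur coupling on the classical spaces}\label{se:classical}

We call \emph{classical} the spaces $\ell_p$ and $L_p$, $1\le p\le\infty$, and $C(K)$ for $K$ infinite, compact and metric; up to isomorphism this includes $c_0$. The difficult pair is $L_p,L_q$, which have $\ell_2$ in common although in general neither is complemented in the other. We handle it by an Eilenberg swindle, for which we need changes of density in the manner of Maurey and of Pisier~\cite{Pi}.

For $2\le s<\infty$, a \emph{weight for $L_s$} is a nonnegative $\phi$ in the dual of $L_{s/2}$. We put $|f|_\phi^2=\int|f|^2\phi$.

\begin{lemma}\label{le:weights}
\begin{itemize}
\item[(i)] If $A$ maps $L_s$ into a Hilbert space, then $\|Af\|\le|f|_\phi$ for a weight with $\|\phi\|\le K_s\|A\|^2$, where $K_s$ depends only on $s$.
\item[(ii)] If $2\le r<q<\infty$ and $B\in\LL(L_q,L_r)$, there are a constant $K$ and a weight $\phi$ with $\|Bf\|_r^r\le K\|f\|_q^q+|f|_\phi^2$ for all $f$.
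\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\Theta:L_s\to\bbR$ satisfies $\sum\Theta(f_i)\le K\|\sum|f_i|^2\|_{s/2}$ for all finite families. By repetition and homogeneity the same holds with nonnegative coefficients in both sums. The minimax theorem, on the weak$^*$ compact set of weights of norm at most $K$, then gives such a weight with $\Theta(f)\le|f|_\phi^2$ for all $f$. So (i) follows from Khintchine's inequality.

(ii) Below $K_1,K_2,K$ are independent of the family $(f_i)$. Averaging over signs and using Khintchine's inequality in $L_q$, we have
\begin{equation}\label{eq:cotype}
\sum\|Bf_i\|_r^r\le K_1\Big\|\sum|f_i|^2\Big\|_{q/2}^{r/2}.
\end{equation}
Put $m=\|\sum|f_i|^2\|_{q/2}+\sum\|f_i\|_q^q$. We claim $\sum\|Bf_i\|_r^r\le Km$. For $m\le1$ this follows from~\eqref{eq:cotype}. For $m>1$, let $\delta_i$ be independent $\{0,1\}$-valued variables with mean $1/m$. Rosenthal's inequality~\cite{R2} says that for independent $Z_i\ge0$ and $s\ge1$, $\mathbb E(\sum Z_i)^s$ is at most a constant depending on $s$ times $(\sum\mathbb EZ_i)^s+\sum\mathbb EZ_i^s$. Applying it pointwise and integrating,
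\[
\mathbb E\Big\|\sum\delta_i|f_i|^2\Big\|_{q/2}^{q/2}\le K_2\Big(m^{-q/2}\Big\|\sum|f_i|^2\Big\|_{q/2}^{q/2}+m^{-1}\sum\|f_i\|_q^q\Big)\le2K_2.
\]
Apply~\eqref{eq:cotype} to $(\delta_if_i)$ and take expectations to obtain the claim. Now use $\Theta(f)=\|Bf\|_r^r-K\|f\|_q^q$.
\end{proof}

\begin{lemma}\label{le:swindle}
Let $2\le r<q<\infty$ and $S,d\in\LL(L_q)$. If $I-dS$ and $I-Sd$ factor through $L_r$, then $S\oplus I_{L_q}\sim I_{L_q}-k$ for some $k$ factoring through $L_r$.
\end{lemma}

\begin{proof}
Write $I-dS=C_1B_1$ and $I-Sd=C_2B_2$, with $B_i:L_q\to L_r$. Take weights $\phi_0\ge1$ for $L_q$ and $\psi_0\ge1$ for $L_r$, with $\phi_0$ satisfying Lemma~\ref{le:weights}(ii) for $B_1$ and $B_2$. By Lemma~\ref{le:weights}(i) we can find inductively pairs $(\phi_n,\psi_n)$, with norms growing at most geometrically, such that each of $S,d,B_i,C_i$ is contractive from the Hilbertian seminorm of level $n+1$ to that of level $n$. For small $\lambda>0$, put $\phi=\sum\lambda^n\phi_n$ and $\psi=\sum\lambda^n\psi_n$. All six operators are bounded for $|\cdot|_\phi$ and $|\cdot|_\psi$.

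Let $\Sigma_q$ be the space of sequences $(f_n)$ in $L_q$, with norm
\[
\Big(\sum\|f_n\|_q^q\Big)^{1/q}+\Big(\sum|f_n|_\phi^2\Big)^{1/2},
\]
and define $\Sigma_r$ similarly using $r$ and $\psi$. Dividing by $\phi^{1/(q-2)}$ and passing to the finite measure $\phi^{q/(q-2)}dt$ identifies $\Sigma_q$ with $L_q(0,\infty)\cap L_2(0,\infty)$, which is isomorphic to $L_q$~\cite[Theorem 2.f.1]{LT}. Likewise $\Sigma_r\cong L_r$, trivially so if $r=2$. Acting coordinatewise, the six operators give bounded operators $\tilde S,\tilde d,\tilde B_i,\tilde C_i$ between these spaces. For $\tilde C_i$ this uses $\ell_r\subset\ell_q$, and for $\tilde B_i$ the choice of $\phi_0$.

Call an operator \emph{liftable} if it differs from an invertible one by an operator factoring through $L_r$. Modulo such operators, $V=\tilde S\oplus\tilde d$ equals
\[
V_0=\mat I{\tilde S}0I\mat I0{-\tilde d}I\mat I{\tilde S}0I\mat0{-I}I0,
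\]
so $V$ is liftable. Shifting coordinates shows that $S\oplus V$ is similar to $V$. Hence $S\oplus V_0$ is liftable, and so is $S\oplus I_{\Sigma_q\oplus\Sigma_q}$. As $\Sigma_q\oplus\Sigma_q\cong L_q$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:classical}
For classical spaces $X,Y$ the following are equivalent:
\begin{itemize}
\item[(i)] {\rm(EE)} and {\rm(SC)} coincide for all $T\in\LL(X)$, $S\in\LL(Y)$.
\item[(ii)] There is an infinite dimensional space $E$ with $E\prec X$ and $E\prec Y$.
\item[(iii)] $X,Y$ are not essentially incomparable.
\end{itemize}
In particular, the only operators on classical spaces which are equivalent after extension without being Schur coupled are Fredholm operators of nonzero index on essentially incomparable spaces.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Every classical space has an injective Fredholm operator of index $-1$, so (i) implies (iii) by Lemma~\ref{le:incomp}. It remains to show that in each case either (iii) fails, or (i) and (ii) hold.

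If one space is $\ell_p$, $p<\infty$, use Theorem~\ref{th:one}. If one is complemented in the other, use Theorem~\ref{th:main}. This covers any two $C(K)$ spaces~\cite{R3}, the pairs $L_2,L_p$ for $1<p<\infty$, and $\ell_\infty\cong L_\infty$.

In the other cases involving $L_1$, $L_\infty$ or $C(K)$, all operators in one of the two directions are weakly compact. Indeed, this is so for operators into a reflexive space, from $L_\infty$ or $C(K)$ into $L_1$, and from $L_\infty$ into a separable space. One of the spaces has the Dunford--Pettis property, so any operator on it factoring through the other has compact square. Thus (iii) fails.

We are left with $X=L_p$, $Y=L_q$, where $1<p<q<\infty$ and $p,q\ne2$; here (ii) holds with $E=\ell_2$. Both relations are preserved by taking adjoints, so we may assume $q>2$. Let $T\sime S$ and $r=\max\{p,2\}$. The operators $I-dS=cb'$ and $I-Sd=c'b$ factor through $L_r$: for $p<2$ this is Kwapie\'n's theorem that every operator from $L_q$ to $L_p$ factors through a Hilbert space. Since $L_r\prec X$, Lemma~\ref{le:swindle} gives $B:Y\to X$ and $C:X\to Y$ with $S\sime S_1:=I_Y-CB$. Now $S_1$ is Schur coupled to $T_1:=I_X-BC$, so $T\sime T_1$.

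The space $L_p$ satisfies (F) (see~\cite{DJS}), and $X\not\prec Y$. Hence $X\prec I-k$ whenever $k$ factors through $Y$. This applies to $T_1$ and to $a'T$, so Lemma~\ref{le:simple}(i) yields
\[
T\sim T\oplus I_X\sim T_1\oplus I_X\sim T_1.
\]
In the same way $S\sim S_1$, and Lemma~\ref{le:simple}(ii) finishes the proof.
\end{proof}

\section{A counterexample}\label{se:counter}

We now show that in Theorem~\ref{th:main} one cannot replace $(\mathfrak P)$ by $Y\cong Y\oplus Y$, even if $X=Y$. We first find an invertible $2\times2$ matrix over a $C^*$-algebra that cannot be deformed to a diagonal one. We then turn it into a counterexample in a Banach algebra, and finally transfer this to a Banach space.

Let $\bbS$ be the unit sphere of $H=\ell_2$. Let $\mathcal F$ be the algebra of bounded Lipschitz functions $\bbS\to\bbC$ that are $C^\infty$ in the real sense. Denote by $\MM$ the space of maps $\bbS\to H$ which are finite sums
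\[
\xi\mapsto\sum_i f_i(\xi)(d_i\xi+w_i),\qquad f_i\in\mathcal F,\ d_i\in\LL(H),\ w_i\in H,
\]
and by $\overline\MM$ its uniform closure. Although $\bbS$ is contractible, it cannot be contracted within this class. The proof adapts Hirsch's proof of the no-retraction theorem.

\begin{lemma}\label{le:sphere}
There is no continuous path $(\Phi_t)_{0\le t\le1}$ in $\overline\MM$ with $\Phi_0(\xi)=\xi$, $\Phi_1$ constant, and $\inf_{t,\xi}\|\Phi_t(\xi)\|>0$.
\end{lemma}

\begin{proof}
Suppose there is one. Approximating by a Bernstein polynomial in $t$ with coefficients in $\MM$, we may assume
\[
\Phi_t(\xi)=d(q(\xi),t)\xi+w(q(\xi),t),\qquad\|\Phi_t(\xi)\|\ge\delta>0.
\]
Here $q:\bbS\to\bbR^N$ is smooth with $|q|\le R$, and $d,w$ are polynomials on $\bbR^N\times\bbR$, with values in $\LL(H)$ and $H$, such that $d(p,0)=I$, $w(p,0)=0$, $d(p,1)=0$. Put $\Pi=\{|p|\le R+1\}\times[0,1]$, and denote its points by $z=(p,t)$. Let $M$ bound $\|d\|$ and the Lipschitz constants of $d,w$ on $\Pi$. Fix $0<\epsilon<1$.

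For $A\in\LL(H)$, let $m(A)$ be the supremum of the lower bounds of $A$ on closed subspaces of finite codimension. The function $m$ is continuous. Where it is positive, $A$ is semi-Fredholm and its index is locally constant. So
\[
U=\{z\in\Pi:m(d(z))>\epsilon,\ \ind d(z)=0\}
\]
is open in $\Pi$, contains the face $t=0$ and misses the face $t=1$. Moreover $d(z)$ is Fredholm on $\overline U$, and $m(d(z))=\epsilon$ on $\overline U\setminus U$. By compactness of $\overline U$:
\begin{itemize}
\item[($*$)] if $z_n\in\overline U$, $\|\xi_n\|\le1$ and $d(z_n)\xi_n+w(z_n)$ converges, then $(z_n,\xi_n)$ has a convergent subsequence.
\end{itemize}
In particular, the $\xi$ in the unit ball solving $d(z)\xi+w(z)=0$ for some $z\in\overline U$ form a compact set. Using ($*$) again, we find a finite dimensional $H_0\subset H$ and $0<\rho<\epsilon$ such that
\begin{equation}\label{eq:near}
z\in\overline U,\quad\|\xi\|\le1,\quad\|d(z)\xi+w(z)\|\le\rho\quad\Longrightarrow\quad\dist(\xi,H_0)<\epsilon.
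\end{equation}

Cover $\overline U\setminus U$ by finitely many open balls $B_j$, $j\ge1$, centred at points $z_j$ of this set, missing the face $t=0$, and with $\|d(z)-d(z_j)\|<\epsilon$ on $B_j$. Choose successively orthonormal vectors $\kappa_0,\kappa_1,\dots$ in $H_0^\perp$ such that $\|d(z_j)\kappa_j\|<2\epsilon$ for $j\ge1$, and $d(z)\kappa_i\perp d(z)\kappa_j$ for all $z$ and $i\ne j$. This is possible because the $d(z)$ span a finite dimensional space, so each step imposes finitely many linear conditions. Take smooth real $\phi_j$ with $\sum_{j\ge0}\phi_j^2=1$, with $\phi_j$ supported in $B_j$ for $j\ge1$, and with $\phi_0\ge0$ vanishing on $\overline U\setminus U$. Then $\kappa(z)=\sum\phi_j(z)\kappa_j$ is a unit vector in $H_0^\perp$, equal to $\kappa_0$ when $t=0$, and
\begin{equation}\label{eq:kappa}
\|d(z)\kappa(z)\|\le3\epsilon\qquad(z\in\overline U\setminus U).
\end{equation}

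For $\|\xi\|<1$ let $\hat\xi=\xi+\tau\kappa(z)$, where $\tau>0$ is determined by $\|\hat\xi\|=1$. Then $\tau$ is smooth in $(z,\xi)$, and
\begin{equation}\label{eq:tau}
\tau\le2,\qquad\tau\le2\dist(\xi,H_0)+(1-\|\xi\|^2)^{1/2}.
\end{equation}
On $\Omega=\{(z,\xi):z\in U,\ |p|<R+1,\ \|\xi\|<1\}$, a manifold with boundary $\{t=0\}$, define
\[
F(z,\xi)=\big(p-q(\hat\xi),\ d(z)\xi+w(z)\big)\in\bbR^N\times H.
\]
This is a smooth Fredholm map of real index $1$. On the boundary, $F=(p-q(\hat\xi),\xi)$ with $\hat\xi$ independent of $p$, so there $F$ is a diffeomorphism onto an open set containing the product of the open unit balls.

The regular values of a smooth Fredholm map on a separable manifold are dense~\cite{Sm}. Choose one, $(p_0,v_0)$, with $|p_0|,\|v_0\|<\rho$. Its preimage is a one-dimensional manifold with exactly one boundary point, hence it is not compact. By ($*$) it contains a sequence $(z_n,\xi_n)$ converging to some $(z,\xi)\notin\Omega$. Since $|p_n|\le R+\rho$, either $z\in\overline U\setminus U$ or $\|\xi\|=1$. By~\eqref{eq:near}--\eqref{eq:tau}, $\limsup\tau_n\|d(z_n)\kappa(z_n)\|$ is at most $6\epsilon$ in the first case and $2M\epsilon$ in the second. As $q(\hat\xi_n)=p_n-p_0$,
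\[
\delta\le\|\Phi_{t_n}(\hat\xi_n)\|\le2M|p_0|+\|v_0\|+\tau_n\|d(z_n)\kappa(z_n)\|.
\]
Hence $\delta\le(7+4M)\epsilon$, which is false for small $\epsilon$.
\end{proof}

Invertible elements of a Banach algebra will be called \emph{homotopic} if a path of invertibles joins them. The matrices in $GL_2(A)$ homotopic to diagonal ones form a subgroup, which contains the elementary matrices. The gluing step in the next proof is of the kind used in~\cite{BRR}.

\begin{lemma}\label{le:algebra}
There are a unital $C^*$-algebra $A$, containing isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$, and $g\in GL_2(A)$ not homotopic to a diagonal matrix.
\end{lemma}

\begin{proof}
Fix $\zeta\in\bbS$. Let $\AA$ be the $C^*$-algebra of bounded functions $\bbS\to\LL(H)$ generated by the constants, by $\mathcal F\cdot I$, and by $\xi\mapsto\<\cdot,\zeta\>\xi$. The generators and their adjoints leave $\MM$ invariant, so $a\zeta\in\overline\MM$ for all $a\in\AA$.

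Put $\bbS_\pm=\{\xi\in\bbS:\pm\re\<\xi,\zeta\>\ge0\}$ and $\bbS_0=\bbS_+\cap\bbS_-$. Let $\AA_\pm,\AA_0$ be the algebras of restrictions to these sets. Elements of $\AA$ are uniformly continuous. So if $a\in\AA$ vanishes on $\bbS_0$, multiplying by smooth functions of $\re\<\xi,\zeta\>$ shows that $a1_{\bbS_+}\in\AA$. Consequently, elements of $\AA_+$ and $\AA_-$ that agree on $\bbS_0$ glue to an element of $\AA$.

Both $\AA$ and $\AA_0$ contain constant isometries $s_1,s_2$ as required. Suppose the conclusion fails for both. Recall that $\operatorname{diag}(x,y)$ is homotopic to $\operatorname{diag}(xy,1)$. It follows that, for any splitting $H=H_1\oplus H_2$ into infinite dimensional subspaces, every invertible element of either algebra is homotopic to one of the form $a\oplus I_{H_2}$.

Define unitaries $u_\pm\in\AA_\pm$ by
\[
u_\pm(\xi)=\mp\Big(I-\frac{\<\cdot,\zeta\pm\xi\>(\zeta\pm\xi)}{1\pm\<\zeta,\xi\>}\Big).
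\]
They satisfy $u_\pm(\xi)\zeta=\xi$. The spectrum of $\mp u_\pm$ lies in the union of $\{1\}$ and the closed left half of the unit circle, so $u_\pm$ is homotopic to $I$. Thus $w=u_-^{-1}u_+\in\AA_0$ is homotopic to $I$, and $w=w_0\oplus1$ on $\zeta^\perp\oplus\bbC\zeta$.

The corner of $\AA_0$ corresponding to $\zeta^\perp$ is isomorphic to $\AA_0$ through a constant unitary. So in this corner $w_0$ is homotopic to some $a\oplus I_{H_2}$, where $\zeta^\perp=H_1\oplus H_2$. Then $a\oplus I_{H_2}\oplus1$ is homotopic to $I$ in $\AA_0$. Conjugate this homotopy by a constant unitary $H\to\zeta^\perp$ that is the identity on $H_1$. We find that $a\oplus I_{H_2}$, and hence $w_0$, is homotopic to the identity of the corner.

Therefore $w_0$ is a product of exponentials, and $w$ lifts to an invertible $\tilde w\in\AA$ fixing $\zeta$. Gluing $u_+$ and $u_-\tilde w$, as well as their inverses, we obtain an invertible $u\in\AA$ with $u(\xi)\zeta=\xi$. By our assumption, a path $u_t$ of invertibles joins $u$ to an element fixing $\zeta$. Then $\Phi_t=u_t\zeta$ contradicts Lemma~\ref{le:sphere}.
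\end{proof}

The definition of (SC) and formula~\eqref{eq:UDL} make sense in any unital algebra. Two elements may have many coupling matrices; a generic first order perturbation makes all of them homotopic modulo diagonal matrices.

\begin{lemma}\label{le:rigid}
Let $A$ be a unital Banach algebra and let $g\in GL_2(A)$ not be homotopic to a diagonal matrix. There are a Banach algebra $B\supset A$ with the same unit, and $\tilde g\in GL_2(B)$, such that $\tilde g_{11}$ and $(\tilde g^{-1})_{22}$ are not Schur coupled in $B$.
\end{lemma}

\begin{proof}
Name the entries of $g$ and $g^{-1}$ as in~\eqref{eq:G}, writing $t,s$ for $T,S$. If $s$ were left or right invertible, an elementary operation would put a $1$ off the diagonal of $g^{-1}$, and $g$ would be a product of elementary and diagonal matrices. So $\overline{sA}$ and $\overline{As}$ are proper one-sided ideals. By~\eqref{eq:id}, $c'\notin\overline{sA}$ and $b'\notin\overline{As}$.

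Let $B=A\oplus(A\widehat\otimes A)$, where the projective tensor product has zero multiplication and $x(y\otimes z)x'=xy\otimes zx'$. Obtain $\tilde g$ from $g$ by adding $1\otimes1$ to the entry $t$. Then $(\tilde g^{-1})_{22}=s-c'\otimes b'$.

Suppose the two corners are Schur coupled. By~\eqref{eq:UDL} they have a coupling matrix $h+\mu$, where $h\in GL_2(A)$ is homotopic to a diagonal matrix, $\mu\in M_2(A\widehat\otimes A)$, and $\mu_{11}=1\otimes1$. Write $h^{-1}=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&s\end{smallmatrix}\right)$. Since $(h+\mu)^{-1}=h^{-1}-h^{-1}\mu h^{-1}$,
\[
c'\otimes b'=\gamma\otimes\beta+\gamma\mu_{12}s+s\mu_{21}\beta+s\mu_{22}s.
\]
Thus $c'\otimes b'$ and $\gamma\otimes\beta$ have the same nonzero image in $(A/\overline{sA})\widehat\otimes(A/\overline{As})$. It follows that $b'\in\lambda\beta+\overline{As}$ for a scalar $\lambda\ne0$.

Choose $x\in A$ with $\lambda\beta+xs$ very close to $b'$. Then the matrix $k$, obtained from $g^{-1}$ by replacing $b'$ with $\lambda\beta+xs$, is invertible and homotopic to $g^{-1}$. It has the same second column as $k_1=\left(\begin{smallmatrix}\lambda&x\\0&1\end{smallmatrix}\right)h^{-1}$. So $k_1^{-1}k$ and its inverse are lower triangular, and $k_1^{-1}k$ is homotopic to its diagonal. Hence $k$, and with it $g$, is homotopic to a diagonal matrix, a contradiction.
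\end{proof}

In the last step we use the action of $\LL(X)$ on $X^{**}/X$, as in~\cite{GST}, for a James-type space built as a diagonal in the manner of~\cite{DFJP}. Encoding an algebra by a family of invariant subspaces is a device from module theory, due to Brenner and Corner.

\begin{lemma}\label{le:realize}
Let $b_1,\dots,b_n$ belong to a unital Banach algebra $B$. There are a unital subalgebra $B_0\subset B$ containing them, a separable Banach space $X$, and unital algebra homomorphisms $j:B_0\to\LL(X)$ and $\pi:\LL(X)\to B_0$ with $\pi j=\mathrm{id}$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of series $\sum x_\omega\omega$ over the words in $n$ letters, with squared norm $\sum|x_\omega|^2(1+|\omega|)^2N^{2|\omega|}$. Multiplication is bounded, by the Cauchy--Schwarz inequality and the estimate $\sum_{k=0}^l(1+k)^{-2}(1+l-k)^{-2}=O((1+l)^{-2})$. For $N$ large, substituting the $b_i$ for the letters is a bounded homomorphism into $B$. Let $B_0$ be its image with the quotient norm; it is a separable Hilbert space.

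In $E=B_0\oplus B_0$ consider the subspaces $\{0\}$, $B_0\oplus0$, $0\oplus B_0$, the diagonal, and the graphs $\{(x,xb_i)\}$. An operator leaving all of them invariant has the form $\phi\oplus\phi$, where $\phi$ commutes with right multiplication by each $b_i$. So these operators are exactly the left multiplications by elements of $B_0$, and we identify them with $B_0$. List the subspaces as $(E_k)_{k\ge1}$, each appearing infinitely often, and let $Q_k:E\to E/E_k$ be the quotient maps.

Put $\lambda_k=2^{2^k}$. For a bounded vector sequence $z$, let $V_l(z)$ be the supremum of $\sum_{i=1}^l\|z(t_i)-z(t_{i-1})\|$ over $t_0\le\dots\le t_l$. For $z\in\ell_\infty(E)$ set
\[
|z|_k=2^{-k}\|z\|_\infty+\lambda_k^{-1}V_{\lambda_k^2}(Q_kz),\qquad\|z\|^2=\sum_k|z|_k^2.
\]
Let $\widehat X=\{z:\|z\|<\infty\}$ and $X=\widehat X\cap c_0(E)$. Every $z\in\widehat X$ converges: otherwise $V_l(z)\ge\delta l$ for some $\delta>0$ and all $l$, and $|z|_k$ is unbounded along the $k$ with $E_k=\{0\}$. Thus $\widehat X$ is the direct sum of $X$ and the constant sequences.

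The space $X$ is the diagonal in the $\ell_2$-sum of the spaces $(c_0(E),|\cdot|_k)$. So it is a separable Banach space, and $X^{**}$ lies in the diagonal of the $\ell_2$-sum of their biduals. Hence the natural map $X^{**}\to\ell_\infty(E)$ is injective. Its range lies in $\widehat X$, by Goldstine's theorem and lower semicontinuity of the norm. For $e\in E$ the sequence $x_m=e1_{[1,m]}$ is bounded in $X$, and so converges weak$^*$ to the constant $e$. Therefore $X^{**}=\widehat X$, and $z\mapsto\lim z$ identifies $X^{**}/X$ with $E$.

For $A\in\LL(X)$ let $\pi(A)\in\LL(E)$ be induced by $A^{**}$; this is a unital homomorphism. For $b\in B_0$ let $j(b)$ act coordinatewise. It is bounded because $b$ leaves each $E_k$ invariant, and $\pi j(b)=b$. It remains to show that $\pi(A)$ leaves each $E_k$ invariant.

If not, there are $e\in E_k$ and a norm one functional $f$ vanishing on $E_k$ with $f(\pi(A)e)=1$. Put $h_m(t)=f((Ax_m)(t))$. Then $\lim_th_m(t)=0$ for each $m$, while $\lim_t\lim_mh_m(t)=1$. We may take $k$ as large as we like; let $l=\lambda_k^2$. Choose alternately $t_1,m_1,t_2,\dots,m_l,t_{l+1}$, both sequences increasing, so that $h_{m_i}(t_\nu)$ is within $1/(8l)$ of $1$ for $\nu\le i$, and within $1/(8l)$ of $0$ for $\nu>i$. For $y=\sum_{i=1}^l(-1)^ix_{m_i}$ we get $V_l(Q_kAy)\ge l/2$, so $\|Ay\|\ge\lambda_k/2$. On the other hand $Q_ky=0$, $\|y\|_\infty\le\|e\|$, and $V_{l'}(y)\le\min\{l,l'\}\|e\|$ for all $l'$. Hence
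\[
\|y\|\le\|e\|\Big(1+\sum_{i<k}\lambda_i+\sum_{i>k}\frac{\lambda_k^2}{\lambda_i}\Big)=O(\lambda_k^{1/2}),
\]
which contradicts the boundedness of $A$.
\end{proof}

\begin{theorem}\label{th:counter}
There are a separable Banach space $X\cong X\oplus X$ and operators $T,S\in\LL(X)$ which are equivalent after extension but not Schur coupled.
\end{theorem}

\begin{proof}
Take $A,g$ from Lemma~\ref{le:algebra} and $B,\tilde g$ from Lemma~\ref{le:rigid}. Apply Lemma~\ref{le:realize} to $s_1,s_2,s_1^*,s_2^*$ and the entries of $\tilde g$ and $\tilde g^{-1}$. The row $(j(s_1)\ j(s_2))$ is an isomorphism of $X\oplus X$ onto $X$. The operators $T=j(\tilde g_{11})$ and $S=j((\tilde g^{-1})_{22})$ have the coupling matrix $j(\tilde g)$. If they were Schur coupled, applying $\pi$ would contradict Lemma~\ref{le:rigid}.
\end{proof}

\begin{corollary}
Schur coupling is not transitive on $\LL(X)$ for this space $X$.
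\end{corollary}

\begin{proof}
The operator $T\oplus I_X\sim S\oplus I_X$ is Schur coupled to both $T$ and $S$, and it is similar to an operator on $X$.
\end{proof}

\section{Final remarks}

One-sided extension cannot be added to the conditions of Theorem~\ref{th:main}. For $1<p<\infty$, $p\ne2$, we have $L_p\cong\ell_p\oplus L_p\cong\ell_2\oplus L_p$, so $I_{\ell_p}\oplus0$ and $I_{\ell_2}\oplus0$ may be viewed as operators on $L_p$. They are equivalent after extension, hence Schur coupled. If they satisfied (EOE), comparing ranges would give $\ell_p\prec\ell_2$ or $\ell_2\prec\ell_p$.

On the space of Theorem~\ref{th:counter}, as on any single space, (EE) and (SC) coincide for Fredholm operators~\cite[Proposition 6.1]{H20}. So the indices introduced in~\cite{HL} do not decide the question for general operators.

We have not obtained a description of all pairs of Banach spaces for which the two relations coincide. In particular, we do not know whether they can differ on a single reflexive space, or on a space $X$ isomorphic to $\ell_2(X)$.

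\end{document}
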